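\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cM}{\mathcal M}
\newcommand{\Rz}{d\Delta^{-1/2}}
\newcommand{\nn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[The range of the Riesz transform]
{The exact range of the Riesz transform under integral conditions on the Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a complete non-compact manifold with doubling measure and a Gaussian upper bound for the heat kernel, and let $R^-$ be the negative part of its Ricci curvature. With no assumption on $R^-$, we prove that
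$$\|df\|_p\le C\|\Delta^{1/2}f\|_p+C\big\||R^-|^{1/2}\cM f\big\|_p,\qquad 2<p<\infty,$$
where $\cM$ is the Hardy--Littlewood maximal operator. Hence a scale-invariant $L^{p/2}$ bound on $R^-$, of any size, makes the Riesz transform bounded on $L^s$ for $1<s<p$.

We then find all exponents of boundedness when $R^-$ is small at infinity, in the Kato or in the quadratic form sense, and the volume satisfies $v(o,r)\ge cr^\kappa$ for $r\ge1$ and some $\kappa>2$. The Riesz transform is bounded on $L^p$, $p>2$, if and only if $M$ has one end or $\int_1^\infty (r/v(o,r))^{1/(p-1)}dr<\infty$. This gives the exact range in a theorem of Chen, Magniez and Ouhabaz, under weaker hypotheses. It also extends He's recent solution of Devyver's one-end conjecture to manifolds without a global Sobolev inequality and to curvature in the critical space $L^{n/2}$.
\end{abstract}

\maketitle

\section{Introduction}

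In this paper $M$ is a connected, complete, non-compact Riemannian manifold with distance $\rho$ and measure $\mu$. We fix $o\in M$ and write $v(x,r)=\mu(B(x,r))$. Two assumptions are in force everywhere. The first is volume doubling,
\begin{equation}\label{D}
v(x,\lambda r)\le C\lambda^Dv(x,r),\qquad x\in M,\ r>0,\ \lambda\ge1.
\end{equation}
The second is a Gaussian bound for the kernel of $e^{-t\Delta}$, where $\Delta=d^*d$:
\begin{equation}\label{G}
p_t(x,y)\le \frac{C}{v(x,\sqrt t)}e^{-c\rho(x,y)^2/t},\qquad x,y\in M,\ t>0.
\end{equation}
The Riesz transform $\Rz$ is an isometry from $L^2$ functions into $L^2$ one-forms, and the question is for which $p$ it is bounded on $L^p$.

The range $1<p\le2$ was settled under \eqref{D} and \eqref{G} by Coulhon and Duong \cite{CD}, and recently on all complete manifolds by R.~Chen, Jiang, Li and Li \cite{CJLL}. For $p>2$ the answer depends on the geometry. It is positive if the Ricci curvature is non-negative (Bakry \cite{B}), and more generally if $|de^{-t\Delta}f|^2\le Ce^{-t\Delta}|df|^2$ (P.~Chen, Duong, Li and Yan \cite{CDLY}). On the connected sum $\mathbb R^n\#\mathbb R^n$, $n\ge3$, the range is $1<p<n$ (Carron, Coulhon and Hassell \cite{CCH}). For criteria based on Poincar\'e inequalities or on quadratic curvature decay, see \cite{ACDH,C1,J}.

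Let $R^-$ be the negative part of the Ricci tensor and $|R^-|$ its pointwise operator norm. Extending a result of Devyver \cite{D}, P.~Chen, Magniez and Ouhabaz considered the condition
\begin{equation}\label{vol}
\int_0^1\left\|\frac{|R^-|^{1/2}}{v(\cdot,\sqrt t)^{1/p_1}}\right\|_{p_1}\frac{dt}{\sqrt t}
+\int_1^\infty\left\|\frac{|R^-|^{1/2}}{v(\cdot,\sqrt t)^{1/p_2}}\right\|_{p_2}\frac{dt}{\sqrt t}<\infty,
\end{equation}
with $p_1,p_2>2$. They obtained boundedness for $1<p<p_2$ when $3<p_2\le D$ \cite[Theorem 4.1]{CMO}. Later, Coulhon, Devyver and Sikora \cite{CDS} worked with the volume bound
\begin{equation}\label{kappa}
v(o,r)\ge cr^\kappa\quad\text{for all } r\ge1,\quad\text{with some }\kappa>2,
\end{equation}
and the Kato condition
\begin{equation}\label{Kato}
\|\Delta^{-1}(|R^-|\one_{M\setminus K})\|_\infty<1\quad\text{for some compact set }K.
\end{equation}
Here $\Delta^{-1}=\int_0^\infty e^{-t\Delta}dt$. Their Gaussian bounds on one-forms give the full range $1<p<\infty$ when suitable spaces of harmonic one-forms vanish. Carron \cite{C2} obtained $1<p<n$ in dimension $n\ge4$ from the Euclidean Sobolev inequality and a Kato condition at infinity.

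The closest results are those of He \cite{H}. He assumes a global Sobolev inequality of dimension $n>2$, the bounds $v(x,r)\simeq r^n$ for all $x$ and $r\ge1$, and $R^-\in L^{n/2-\varepsilon}\cap L^\infty$. He proves that the Riesz transform is then bounded for all $p\in(1,\infty)$ if $M$ has one end, as Devyver had conjectured \cite[Corollary C]{H}. He also shows that $\|df\|_p\le C(\|\Delta^{1/2}f\|_p+\|f/\sigma\|_p)$ on every complete manifold, whenever $\sigma>0$ is a Lipschitz function with $|R^-|\le C\sigma^{-2}$ \cite[Theorem A]{H}.

Our first result involves the curvature itself instead of a Lipschitz envelope. We prove in Theorem \ref{th:ineq} that \eqref{D} and \eqref{G} alone imply
\begin{equation}\label{intro-ineq}
\|df\|_p\le C\|\Delta^{1/2}f\|_p+C\big\||R^-|^{1/2}\cM f\big\|_p,\qquad 2<p<\infty,
\end{equation}
where $\cM$ is the Hardy--Littlewood maximal operator. It follows that if
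\begin{equation}\label{Morrey}
\sup_{x\in M,\,r>0}\ \frac{r^p}{v(x,r)}\int_{B(x,r)}|R^-|^{p/2}d\mu<\infty
\end{equation}
for some $p>2$, then $\Rz$ is bounded on $L^s$ for $1<s<p$ and maps the Lorentz space $L^{p,1}$ into $L^p$ (Corollary \ref{cor:Morrey}). The supremum need not be small, and $p$ may be far below the dimension of $M$.

Our main result gives the exact range. We say that $R^-$ is \emph{small at infinity} if there is a locally bounded $W\ge0$ with $\|\Delta^{-1}W\|_\infty<1$ such that, for every $\alpha>0$, some compact set $K$ satisfies
\begin{equation}\label{small}
\int_{M\setminus K}|R^-|\psi^2d\mu\le\int_MW\psi^2d\mu+\alpha\int_M|d\psi|^2d\mu,\qquad\psi\in C_c^\infty(M).
\end{equation}
Assume this and \eqref{kappa}. Theorem \ref{th:main} states that, for $2<p<\infty$, \emph{the Riesz transform is bounded on $L^p$ if and only if $M$ has one end or}
\begin{equation}\label{Vp}
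\int_1^\infty\Big(\frac{r}{v(o,r)}\Big)^{\frac1{p-1}}dr<\infty.
\end{equation}
The theorem applies under \eqref{vol}, apart from Bakry's case $R^-=0$. So the restriction $p_2>3$ in \cite{CMO} can be dropped, the endpoint $p=p_2$ is included, and every larger exponent is decided. It also applies under \eqref{kappa} and \eqref{Kato}, with no condition on harmonic forms. It contains \cite[Corollary C]{H} and allows $R^-\in L^{n/2}$ there. Unlike \cite[Theorem A]{H}, our results say nothing about non-doubling manifolds.

The main tool is a local estimate for the gradient of a bounded harmonic function $u$, proved in Section \ref{sec:local}. In high dimension, Bochner's formula controls $|du|^\beta$ only when $\beta$ is not much below $1$. An integration by parts then bounds $\int|du|^{\beta+2}$, so exponents near $2$ are out of reach. To reach them we compare $u$ with the solution of a quasilinear equation, which is Laplace's equation for moderate gradients and behaves like the $(1+\varepsilon)$-Laplace equation for large ones. Section \ref{sec:ineq} passes from harmonic functions to the Riesz transform. In Section \ref{sec:range} the same local estimate yields a Liouville theorem, from which the one-ended case follows. The last section contains the negative part of the main theorem.

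Functions are real-valued, and integrals over subsets of $M$ are taken with respect to $\mu$. The values of the positive constants $c$ and $C$ may change from line to line.

\section{Consequences of the Gaussian upper bound}\label{sec:prel}

For a ball $B$ we write $\|f\|_{s,B}=(\mu(B)^{-1}\int_B|f|^s)^{1/s}$, and we put $A_rf(x)=\|f\|_{1,B(x,r)}$. The operator $\cM$ is the uncentered maximal operator, and $\cM_sf=(\cM|f|^s)^{1/s}$. A \emph{cut-off} for a ball $B$ of radius $r$ is a function $\zeta\in C_c^\infty(2B)$ with $0\le\zeta\le1$, $\zeta=1$ on $B$ and $|d\zeta|\le2/r$. Every open set $O\ne M$ has a \emph{Whitney covering} by balls $B_i$: the balls $2B_i$ lie in $O$, have bounded overlap, and have radii comparable to their distance from $M\setminus O$.

Since $M$ is connected and non-compact, \eqref{D} gives $D'>0$ such that
\begin{equation}\label{RD}
v(x,r)\le C(r/R)^{D'}v(x,R),\qquad 0<r\le R.
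\end{equation}
In particular $\mu(M)=\infty$ and $\Delta$ is injective on $L^2$. Conditions \eqref{D} and \eqref{G} imply a relative Faber--Krahn inequality \cite{G}. By \cite{BCLS} there is therefore $\nu>2$ such that, for every ball $B$ of radius $r$,
\begin{equation}\label{Sob}
\|\psi\|_{\frac{2\nu}{\nu-2},B}\le Cr\|d\psi\|_{2,B},\qquad\psi\in W_0^{1,2}(B).
\end{equation}
The absolute value of the kernel of $t\Delta e^{-t\Delta}$ also satisfies \eqref{G}, with other constants \cite{Da}. Summing \eqref{G} over dyadic annuli gives
\begin{equation}\label{heat}
e^{-t\Delta}|f|\le C\sum_{j\ge0}2^{-j}A_{2^j\sqrt t}f.
\end{equation}

No Poincar\'e inequality is assumed. The next lemma serves as a substitute.

\begin{lemma}\label{le:osc}
Let $s>\nu$. If $B$ has radius $r$ and $u$ is Lipschitz on $2B$, then $\osc_Bu\le Cr\|du\|_{s,2B}$.
\end{lemma}

\begin{proof}
Rescale the distance and the measure so that $r=1$ and $\mu(2B)=1$. Let $f\ge0$ be Lipschitz with compact support in $2B$, and put $m(t)=\mu\{f>t\}$. By \eqref{Sob} for $(f-t)_+$ and H\"older's inequality,
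$$(t'-t)\,m(t')^{\frac12-\frac1\nu}\le C\|df\|_s\,m(t)^{\frac12-\frac1s},\qquad t'>t\ge0.$$
Stampacchia's iteration \cite[Chapter II, Lemma B.1]{KS} gives $\|f\|_\infty\le C\|df\|_s\,m(0)^{1/\nu-1/s}$.

The set $u(B)$ is an interval of length $\omega=\osc_Bu$. Divide it into $J$ open intervals of equal length. One of them, $I$, satisfies $\mu(2B\cap u^{-1}(I))\le1/J$. Take $f=\zeta\dist(u,\mathbb R\setminus I)$, where $\zeta$ is a cut-off for $B$. We obtain
$$\frac{\omega}{2J}\le CJ^{\frac1s-\frac1\nu}\Big(\|du\|_{s,2B}+\frac\omega J\,J^{-\frac1s}\Big).$$
For a large fixed $J$ the last term is absorbed by the left side.
\end{proof}

The second lemma is a variant of estimates in \cite{ACDH}.

\begin{lemma}\label{le:approx}
Let $f\in W^{1,2}(M)$ and $h=\Delta^{1/2}f$. For every ball $B$ there is a harmonic function $u\in W^{1,2}(2B)$ such that
$$\sup_{2B}|u|\le C\inf_{2B}\cM f,\qquad\|d(f-u)\|_{2,2B}\le C\inf_B\cM_2h.$$
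\end{lemma}

\begin{proof}
Let $r$ be the radius of $B$, $\delta=\inf_B\cM_2h$ and $g=e^{-r^2\Delta}f$. Let $u$ be harmonic in $2B$ with $u-g\in W^{1,2}_0(2B)$. The first bound follows from \eqref{G} and the maximum principle. On $2B$ we have
$$|\Delta g|=\frac1{\sqrt\pi}\Big|\int_0^\infty\Delta e^{-(t+r^2)\Delta}h\,\frac{dt}{\sqrt t}\Big|\le C\delta\int_0^\infty\frac{dt}{(t+r^2)\sqrt t}\le\frac{C\delta}r.$$
Testing $\Delta(g-u)=\Delta g$ with $g-u$ and using \eqref{Sob}, we get $\|d(g-u)\|_{2,2B}\le C\delta$.

Next, $f-g=Th$, where
$$T=\Delta^{-1/2}(I-e^{-r^2\Delta})=\int_0^\infty k(t)e^{-t\Delta}dt,\qquad k(t)=\frac1{\sqrt{\pi t}}-\frac{\one_{\{t>r^2\}}}{\sqrt{\pi(t-r^2)}},$$
and $\int_0^\infty|k|\,dt\le Cr$. Put $h_1=h\one_{4B}$ and $h_2=h-h_1$. Then $\|dTh_1\|_2\le\|h_1\|_2\le C\delta\mu(B)^{1/2}$. On $3B$ the Gaussian bounds give
$$|e^{-t\Delta}h_2|+|t\Delta e^{-t\Delta}h_2|\le C\delta\min(1,t/r^2).$$
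Hence $|Th_2|+r^2|\Delta Th_2|\le C\delta r$ on $3B$. Caccioppoli's inequality yields $\|dTh_2\|_{2,2B}\le C\delta$.
\end{proof}

\section{Gradient estimates for harmonic functions}\label{sec:local}

Let $V,W\ge0$ be locally bounded functions and let $\alpha\ge0$. We consider the hypothesis
\begin{equation}\label{H}
\|\Delta^{-1}W\|_\infty<1,\qquad\int_M(|R^-|-V-W)\psi^2\le\alpha\int_M|d\psi|^2
\end{equation}
for all $\psi\in C_c^\infty(M)$. It extends to compactly supported Lipschitz functions $\psi$. It always holds with $V=|R^-|$, $W=0$ and $\alpha=0$.

\begin{theorem}\label{th:local}
Let $2<q<P<\infty$ and $\Phi(t)=\min(t^q,t^P)$. There are $\alpha_0,C>0$, depending only on $q$, $P$, $\|\Delta^{-1}W\|_\infty$ and the constants in \eqref{D} and \eqref{G}, with the following property. Assume \eqref{H} with $\alpha\le\alpha_0$. Let $B$ be a ball and let $u\in W^{1,2}(2B)$ be harmonic, with $|u|\le U$ for a constant $U$. Then for all $\lambda>0$,
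\begin{equation}\label{L}
\frac1{\lambda^2}\int_B(|du|-\lambda)_+^2\le C\mu(B)\Big(\frac{\|du\|_{2,2B}}\lambda\Big)^P+C\int_{2B}\Phi\Big(\frac{UV^{1/2}}\lambda\Big).
\end{equation}
\end{theorem}

The potential $W$ is handled by a bounded gauge, as in \cite{D2}.

\begin{lemma}\label{le:gauge}
There are $c,\theta>0$, depending only on $\|\Delta^{-1}W\|_\infty$, and $\phi\in C^1(M)$ with $c\le\phi\le1$, such that $\ell=\nabla\log\phi$ satisfies
\begin{equation}\label{gauge}
\int_MW\psi^2=\int_M\big(2\psi\langle\ell,\nabla\psi\rangle-(1+\theta)|\ell|^2\psi^2\big)
\end{equation}
for all compactly supported Lipschitz functions $\psi$.
\end{lemma}

\begin{proof}
Choose $\theta>0$ with $k=(1+\theta)\|\Delta^{-1}W\|_\infty<1$. A Neumann series solves $g=1+(1+\theta)\Delta^{-1}(Wg)$ with $1\le g\le(1-k)^{-1}$. Then $\Delta g=(1+\theta)Wg$, so $g\in C^1\cap W^{2,2}_{loc}$. Put $\phi=((1-k)g)^{1/(1+\theta)}$. We find $-\dv\ell=W+(1+\theta)|\ell|^2$, which gives \eqref{gauge}.
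\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
Let $r$ be the radius of $B$ and $\lambda_0=\|du\|_{2,2B}$. We may assume $\lambda_0>0$. A constant $A\ge1$ will be fixed in Step III. The left side of \eqref{L} is at most $\mu(2B)(\lambda_0/\lambda)^2$, so we may assume $\lambda>A\lambda_0$. Decreasing $q$ and increasing $P$ then strengthens \eqref{L}. We may therefore write $q=2+2\varepsilon$ and $P=2N+2$, with $0<\varepsilon<1\le N$.

\medskip
\noindent\textbf{Step I.} \emph{A quasilinear replacement for $u$.}
Let $\zeta$ be a cut-off for $B$, and set
$$\Omega=\{\zeta>0\},\qquad\eta=\zeta^{\nu/2},\qquad\tau=\frac1{r\zeta},\qquad\Lambda=\max(\lambda,U/r).$$
On $\Omega$ we have $|\nabla\log\eta|\le\nu\tau$ and $\tau\eta\le1/r\le\tau$.

Let $T\ge2$ be a parameter, to be chosen in Step IV. Apart from $c_T$ below, no constant depends on it. Take a smooth function $a:[0,\infty)\to[\varepsilon,1]$ which equals $1$ on $[0,1]\cup[T+1,\infty)$ and $\varepsilon$ on $[2,T]$. Define $S$ by $S(t)=t$ on $[0,1]$ and $tS'(t)=a(t)S(t)$. Then $S$ is increasing, and
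\begin{equation}\label{S}
c_Tt\le S(t)\le t\quad(t\ge0),\qquad S(t)\le2t^\varepsilon\quad(0\le t\le T).
\end{equation}
For $x\in\Omega$ and $Z\in T_xM$ put
$$\mathcal L(x,Z)=\frac{\Lambda^2}{\eta(x)^2}\int_0^{\eta(x)|Z|/\Lambda}S(t)\,dt.$$
This function is smooth, and its Hessian in $Z$ has eigenvalues in $[\varepsilon c_T,1]$. In local coordinates $\partial_x\partial_Z\mathcal L=O(|Z|)$ on compact subsets of $\Omega$. Hence $\int_\Omega\mathcal L(x,\nabla\tilde u)$ has a unique minimizer $\tilde u$ in $u+W_0^{1,2}(\Omega)$. Truncation at $\pm U$ does not increase the functional, so $|\tilde u|\le U$. By interior regularity for uniformly elliptic quasilinear equations \cite[Chapter 4]{LU}, $\tilde u$ is smooth in $\Omega$.

Write $w=|\nabla\tilde u|$, $y=\eta w$ and
$$X=\partial_Z\mathcal L(x,\nabla\tilde u)=\frac{S(y/\Lambda)}{y/\Lambda}\nabla\tilde u.$$
The field $X$ is smooth and $\dv X=0$. Also $|X|\le w$, and $X=\nabla\tilde u$ where $y\le\Lambda$. From now on, integrals are over $\Omega$ or the indicated subset. Comparing the energies of $\tilde u$ and $u$ gives
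\begin{equation}\label{energy}
\int\eta^{-2}\min(y,\Lambda)^2\le\lambda_0^2\mu(2B).
\end{equation}
Both $X$ and $\nabla u$ are orthogonal in $L^2(\Omega)$ to $\nabla(\tilde u-u)$. Thus $\int|\nabla(\tilde u-u)|^2=\int\langle\nabla\tilde u-X,\nabla(\tilde u-u)\rangle$, and
\begin{equation}\label{compare}
\int|\nabla(\tilde u-u)|^2\le\int_{\{y>\Lambda\}}w^2.
\end{equation}

\medskip
\noindent\textbf{Step II.} \emph{Bochner's formula for $X$.}
With $\phi$ and $\ell$ from Lemma \ref{le:gauge}, set
$$\chi=\min\Big(1,\frac y{\lambda\phi}\Big)^N,\qquad z=\eta\chi|X|=\chi\Lambda S(y/\Lambda).$$
These functions are locally Lipschitz. They and their gradients vanish almost everywhere on $\{w=0\}$, so that set contributes nothing below. On $\{w>0\}$ put
$$\nn=\frac{\nabla\tilde u}w,\qquad\xi=\nabla\log w=\xi_\nn\nn+\xi^\perp,\qquad H=|\xi|+|\ell|+\tau,$$
where $\xi^\perp$ is orthogonal to $\nn$. Write $a=a(y/\Lambda)$ and $b=N\one_{\{y<\lambda\phi\}}$. Since $\lambda\phi\le\Lambda$, we have $a=1$ wherever $b\ne0$. Almost everywhere,
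\begin{equation}\label{logs}
\nabla\log|X|=a\xi+O(\tau),\qquad\nabla\log(\eta\chi)=b(\xi-\ell)+O(\tau).
\end{equation}
We claim that, if $\alpha_0$ is small enough,
\begin{equation}\label{cacc}
\mathcal E:=\int z^2H^2\le C\int(V+\tau^2)z^2.
\end{equation}
The right side is finite, because $\tau z\le\chi w/r$ and $V$ is bounded on $2B$.

Since $\dv X=0$, the Ricci identity gives
\begin{equation}\label{bochner}
\dv(\nabla_XX)=\tr\big((\nabla X)^2\big)+\mathrm{Ric}(X,X).
\end{equation}
Let $\pi$ be the orthogonal projection onto $\nn^\perp$. Then $\nabla\nn=w^{-1}\pi\circ\nabla^2\tilde u$. Hence $\nabla_\nn\nn=\xi^\perp$ and $\tr((\nabla\nn)^2)=w^{-2}|\pi\circ\nabla^2\tilde u\circ\pi|^2\ge0$. Differentiate $X=|X|\nn$, and use \eqref{logs} and $2a\ge a^2$. This gives
\begin{align*}
\tr\big((\nabla X)^2\big)&\ge|X|^2\big(\langle\nabla\log|X|,\nn\rangle^2+2\langle\nabla\log|X|,\xi^\perp\rangle\big)\\
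&\ge|X|^2\big(a^2|\xi|^2-C\tau H\big),\\
\nabla_XX&=|X|^2\big(a\xi_\nn\nn+\xi^\perp+O(\tau)\big).
\end{align*}

The functions $\zeta_j=\min(1,(j\zeta-1)_+)$ have compact support in $\Omega$, increase to $1$, and satisfy $|\nabla\zeta_j|\le4\tau$. Put $z_j=\zeta_jz$, so that
\begin{equation}\label{dz}
\nabla z_j=z_j\big(a\xi+b(\xi-\ell)\big)+O(z\tau).
\end{equation}
Multiply \eqref{bochner} by $(\zeta_j\eta\chi)^2$ and integrate by parts. As $a=1$ where $b\neq0$, we obtain
$$\int z_j^2\big(a^2|\xi|^2+2b\langle\xi-\ell,\xi\rangle\big)\le\int|R^-|z_j^2+C\int z_jz\tau H.$$
Apply \eqref{H} and \eqref{gauge} with $\psi=z_j$, and use \eqref{dz}. The result is
$$\int z_j^2Q\le\int Vz^2+C\int z_jz\tau H+C\alpha\int(z_j^2H^2+z^2\tau^2),$$
where
\begin{align*}
Q&=a^2|\xi|^2+2b\langle\xi-\ell,\xi\rangle-2\langle\ell,a\xi+b(\xi-\ell)\rangle+(1+\theta)|\ell|^2\\
&=|a\xi-\ell|^2+2b|\xi-\ell|^2+\theta|\ell|^2.
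\end{align*}
Since $a\ge\varepsilon$, we have $Q+\tau^2\ge cH^2$. Moreover $\int z_j^2H^2<\infty$, since $z|\xi|\le|\nabla w|$. For small $\alpha_0$, Young's inequality therefore gives \eqref{cacc} with $z_j$ in place of $z$ on the left. Let $j\to\infty$ to get the claim.

\medskip
\noindent\textbf{Step III.} \emph{Removing $\tau$ and gaining a factor $w^2$.}
By \eqref{Sob}, \eqref{dz} and Fatou's lemma,
$$\|z\|_{\frac{2\nu}{\nu-2}}^2\le Cr^2\mu(2B)^{-2/\nu}\mathcal E.$$
Since $A\lambda_0\le\Lambda$, \eqref{energy} gives $\int_{\{y>A\lambda_0\}}\zeta^{-\nu}\le A^{-2}\mu(2B)$. By H\"older's inequality,
$$\int_{\{y>A\lambda_0\}}\tau^2z^2\le CA^{-4/\nu}\mathcal E.$$
Fix $A$ so large that this term can be absorbed in \eqref{cacc}. On $\{y\le A\lambda_0\}$ we have $\tau z\le C(\lambda_0/\lambda)^Nw/r$. By \eqref{energy}, the integral of $w^2$ over this set is at most $\lambda_0^2\mu(2B)$. Therefore
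$$\mathcal E\le C\int Vz^2+Cr^{-2}\lambda^2(\lambda_0/\lambda)^P\mu(B).$$

Next, test $\dv X=0$ with $\tilde uG$, where $G=z_j^2w/|X|$. The quotient $w/|X|$ extends smoothly by $1$ to $\{w=0\}$. By \eqref{logs} and \eqref{dz},
$$\int z_j^2w^2=-\int\tilde u\langle X,\nabla G\rangle\le CU\int z_jw\,zH.$$
Hence $\int z^2w^2\le CU^2\mathcal E$. Also $r^{-2}\int z^2\le\mathcal E$. Together these give
\begin{equation}\label{key}
\int\Big(\frac1{r^2}+\frac{w^2}{U^2}\Big)z^2\le C_1\int Vz^2+Cr^{-2}\lambda^2(\lambda_0/\lambda)^P\mu(B).
\end{equation}

\medskip
\noindent\textbf{Step IV.} \emph{Return to $u$.}
Put $F=UV^{1/2}$ and $C_2=\sqrt{2C_1}$. Since $C_2$ does not depend on $T$, we may take $T\ge C_2\Lambda^{-1}\sup_{2B}F$. The part of $C_1\int Vz^2$ where $w>C_2F$ is absorbed by the left side of \eqref{key}. Elsewhere $y\le w\le C_2F\le T\Lambda$. There \eqref{S} and $\Lambda\ge\lambda$ give
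$$\frac{F^2z^2}{\Lambda^2}\le CF^2\min(1,F/\lambda)^{2N}(F/\lambda)^{2\varepsilon}\le C\lambda^2\Phi(F/\lambda).$$
Multiplying \eqref{key} by $U^2/\Lambda^2\le r^2$, we arrive at
\begin{equation}\label{final}
\int\frac{(U/r)^2+w^2}{\Lambda^2}\,z^2\le C\lambda^2\Big(\mu(B)(\lambda_0/\lambda)^P+\int_{2B}\Phi(F/\lambda)\Big).
\end{equation}
On $\{y>\Lambda\}$ we have $z\ge\Lambda$, so the integrand on the left is at least $w^2$. The same is true on $B\cap\{\lambda<w\le\Lambda\}$, where $z=w$ and necessarily $\Lambda=U/r$. Recall that $y=w$ on $B$. By \eqref{compare}, the left side of \eqref{final} thus bounds both $\int|\nabla(\tilde u-u)|^2$ and $\int_B(w-\lambda)_+^2$. Since
$$(|du|-\lambda)_+\le(w-\lambda)_++|\nabla(\tilde u-u)|,$$
estimate \eqref{L} follows.
\end{proof}

\section{Boundedness of the Riesz transform under integral curvature bounds}\label{sec:ineq}

The following theorem contains \eqref{intro-ineq} as the case $V=|R^-|$, $W=0$, $\alpha=0$.

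\begin{theorem}\label{th:ineq}
Let $2<p<\infty$. There are $\alpha_0,C>0$, depending only on $p$, $\|\Delta^{-1}W\|_\infty$ and the constants in \eqref{D} and \eqref{G}, such that \eqref{H} with $\alpha\le\alpha_0$ implies
\begin{equation}\label{ineq}
\|df\|_p\le C\|\Delta^{1/2}f\|_p+C\|V^{1/2}\cM f\|_p,\qquad f\in W^{1,2}(M).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:Morrey}
Under the hypotheses of Theorem \ref{th:ineq}, and in particular for $V=|R^-|$, put $\Theta(x,r)=r\|V^{1/2}\|_{p,B(x,r)}$ and $p'=p/(p-1)$.

i) If $\Theta$ is bounded, then $\Rz$ is bounded from $L^{p,1}$ to $L^p$, and on $L^s$ for $1<s<p$.

ii) If $\sup_x\int_0^\infty\Theta(x,r)^{p'}\frac{dr}r<\infty$, then $\Rz$ is bounded on $L^s$ for $1<s\le p$.
\end{corollary}

\begin{remark}
a) In i) the space $L^{p,1}$ cannot be replaced by $L^p$. On $\mathbb R^n\#\mathbb R^n$, $n\ge3$, condition \eqref{Morrey} holds with $p=n$, and the Riesz transform is unbounded on $L^n$ \cite{CCH}.

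b) Suppose that $v(x,r)\ge cr^n$ for all $x$ and $r$, where $n>2$, and that $R^-$ lies in weak $L^{n/2}$. Then \eqref{Morrey} holds for every $p\in(2,n)$, so $\Rz$ is bounded on $L^p$ for $1<p<n$. In \cite{CMO} this conclusion requires $n>3$ and $R^-\in L^{n/2-\varepsilon}\cap L^{n/2+\varepsilon}$.
\end{remark}

Theorem \ref{th:ineq} follows at once from Theorem \ref{th:local} and the next lemma. Its proof is a good-$\lambda$ argument of the kind used in \cite{CP,ACDH,S}.

\begin{lemma}\label{le:transfer}
Let $V\ge0$ and $2<q<p<P$. Suppose that \eqref{L} holds for all $B$, $u$, $U$ and $\lambda$ as in Theorem \ref{th:local}. Then \eqref{ineq} holds.
\end{lemma}

\begin{proof}
Put $h=\Delta^{1/2}f$ and $F=V^{1/2}\cM f$. For $t>0$ let
$$m(t)=t^{-2}\int_M(|df|-t)_+^2,\qquad O_t=\{\cM_2|df|>2t\}.$$
The weak type $(1,1)$ of $\cM$ gives $\mu(O_t)\le Cm(t)<\infty$. Let $(B_i)$ be a Whitney covering of $O_t$. Then $\|df\|_{2,2B_i}\le Ct$, and $|df|\le2t$ almost everywhere outside $O_t$.

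Let $A\ge2$ and $\gamma=A^{-P/2}$. If $B_i\subset\{\cM_2h>\gamma t\}$, we only use $\int_{B_i}|df|^2\le Ct^2\mu(B_i)$. Otherwise Lemma \ref{le:approx} provides a harmonic function $u$ on $2B_i$ with
$$\|d(f-u)\|_{2,2B_i}\le C\gamma t,\qquad\|du\|_{2,2B_i}\le Ct,\qquad\sup_{2B_i}|u|\le C\inf_{2B_i}\cM f.$$
Then \eqref{L} with $\lambda=At$ gives
$$(At)^{-2}\int_{B_i}(|df|-At)_+^2\le CA^{-P}\mu(B_i)+C\int_{2B_i}\Phi(F/t).$$
Summing over $i$, we obtain
$$m(At)\le C_0A^{-P}m(t)+C\mu\{\cM_2h>\gamma t\}+C\int_M\Phi(F/t),$$
with $C_0$ independent of $A$. Fix $A$ such that $C_0A^{-P}\le A^{-p}/2$.

The integral $J(R)=\int_0^Rt^{p-1}m(t)\,dt$ is finite, because $m(t)\le t^{-2}\|df\|_2^2$ and $p>2$. Multiply the last inequality by $t^{p-1}$ and integrate over $(0,R)$. Since $q<p<P$,
$$A^{-p}J(AR)\le\tfrac12A^{-p}J(R)+C\|\cM_2h\|_p^p+C\|F\|_p^p.$$
Hence $J(R)\le C\|h\|_p^p+C\|F\|_p^p$. As $R\to\infty$, $J(R)$ tends to a positive multiple of $\|df\|_p^p$.
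\end{proof}

The corollary rests on trace inequalities that are well known in $\mathbb R^n$; see \cite{MW,F,HW,KK}. We include a proof for our setting.

\begin{proof}[Proof of Corollary \ref{cor:Morrey}]
Let $f\in W^{1,2}(M)$, $h=\Delta^{1/2}f$ and $\mathcal Ih=\int_0^\infty A_rh\,dr$. From $f=\pi^{-1/2}\int_0^\infty e^{-t\Delta}h\,dt/\sqrt t$ and \eqref{heat} we get $|f|\le C\mathcal Ih$. By \eqref{D} and Fubini's theorem, $A_RA_rh\le CA_{2\max(r,R)}h$. Since also $RA_{2R}h\le C\int_{2R}^{4R}A_rh\,dr$, it follows that $\cM f\le C\mathcal Ih$.

Let $g\ge0$ with $\|g\|_{p'}=1$. Put $G=gV^{1/2}$ and $G^*=\sup_{r>0}rA_rG$. If $A_rh(x)>t$, then $B(x,r)$ lies in $O_t=\{\cM h>t\}$. Hence $\mathcal Ih\le\int_0^\infty\dist(\cdot,M\setminus O_t)\,dt$. A Whitney covering of $O_t$ shows that $\int G\dist(\cdot,M\setminus O_t)\le C\int_{O_t}G^*$. Consequently
$$\int_MgV^{1/2}\cM f\le C\int_MG^*\cM h.$$
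By H\"older's inequality, $rA_rG\le\Theta(\cdot,r)(A_r(g^{p'}))^{1/p'}$.

In case i) we get $G^*\le C\cM_{p'}g$, so $\|G^*\|_{p',\infty}\le C$. As $\cM$ is bounded on $L^{p,1}$, this gives $\|V^{1/2}\cM f\|_p\le C\|h\|_{p,1}$. In case ii), doubling and Fubini's theorem give
\begin{align*}
\|G^*\|_{p'}^{p'}&\le C\int_M\int_0^\infty(rA_rG)^{p'}\frac{dr}r\,d\mu\\
&\le C\int_Mg^{p'}\int_0^\infty\Theta(\cdot,2r)^{p'}\frac{dr}r\,d\mu\le C,
\end{align*}
so $\|V^{1/2}\cM f\|_p\le C\|h\|_p$. By \eqref{ineq}, $\|df\|_p\le C\|\Delta^{1/2}f\|_Y$, with $Y=L^{p,1}$ in case i) and $Y=L^p$ in case ii).

Given $h_0\in L^2\cap Y$, apply this to $f_t=\Delta^{-1/2}(I-e^{-t\Delta})h_0$. We have $\|\Delta^{1/2}f_t\|_Y\le C\|h_0\|_Y$, and $df_t\to\Rz h_0$ in $L^2$ as $t\to\infty$. Fatou's lemma gives $\|\Rz h_0\|_p\le C\|h_0\|_Y$. The other exponents follow by interpolation with $L^2$ and from \cite{CD}.
\end{proof}

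\section{The Riesz transform when the curvature is small at infinity}\label{sec:range}

Recall that $M$ has one end if the complement of every compact set has exactly one unbounded component. We can now state the main theorem.

\begin{theorem}\label{th:main}
Assume \eqref{D}, \eqref{G} and \eqref{kappa}, and suppose that $R^-$ is small at infinity in the sense of \eqref{small}.

i) If $M$ has one end, then $\Rz$ is bounded on $L^p$ for all $p\in(1,\infty)$.

ii) If $M$ has more than one end and $2<p<\infty$, then $\Rz$ is bounded on $L^p$ if and only if \eqref{Vp} holds.
\end{theorem}

\begin{corollary}\label{cor:CMO}
Assume \eqref{D}, \eqref{G} and \eqref{vol}, with any $p_1,p_2\in(2,\infty)$. Then $\Rz$ is bounded on $L^p$ for $1<p\le p_2$. For $p_2<p<\infty$ it is bounded on $L^p$ if and only if $R^-\equiv0$, or $M$ has one end, or \eqref{Vp} holds.
\end{corollary}

\begin{remark}
a) Condition \eqref{Kato} gives \eqref{small} with $W=|R^-|\one_{M\setminus K}$.

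b) Suppose that $\|\psi\|_{2n/(n-2)}\le C\|d\psi\|_2$ on $C_c^\infty(M)$ for some real $n>2$, and that $R^-\in L^{n/2}$. Then \eqref{kappa} holds with $\kappa=n$, and H\"older's inequality gives \eqref{small} with $W=0$. The hypotheses of \cite[Corollary C]{H} imply these conditions, as well as \eqref{D} and \eqref{G}.

c) Assertion i) fails for $\kappa=2$. Take a smooth conformal metric on $\mathbb C$ equal to $|z|^2|dz|^2$ for $|z|\ge1$. It is bi-Lipschitz equivalent to the Euclidean plane and flat outside a compact set. The harmonic function $\operatorname{Re}z$ is $O(\rho(o,z)^{1/2})$ at infinity. By \cite[Section 1.3]{J}, the Riesz transform is unbounded on $L^p$ for large $p$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{small}, hypothesis \eqref{H} holds with any prescribed $\alpha>0$, the same $W$, and $V=|R^-|\one_K$ for a compact set $K$ depending on $\alpha$. For such $V$ we have $\Theta(x,r)\le Cr$. For $r\ge1$ we also have $\Theta(x,r)\le Cr\,v(o,r)^{-1/p}$, since $v(x,r)\ge cv(o,r)$ when $B(x,r)$ meets $K$. So \eqref{Vp} implies boundedness on $L^p$, by Corollary \ref{cor:Morrey} ii). The converse in ii) is Theorem \ref{th:neg} below.

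We prove i) in four steps. By \cite{CD} we may take $p>2$. With $D'$ from \eqref{RD}, choose successively
\begin{gather*}
s>\max(p,\nu),\qquad0<\sigma<\min(1,D'/s),\\
P>\max(s,2D/\sigma),\qquad2<q<\min(\kappa,p).
\end{gather*}
Then choose $K$ so that \eqref{L} holds with $V=|R^-|\one_K$. Write $|x|=\rho(o,x)$ and $B_r=B(o,r)$. Take $R_0\ge1$ with $K\subset B_{R_0}$, and put $R_1=4R_0$. For a function $u$ harmonic near $\overline{B_r}$, set
$$E(r)=\|du\|_{2,B_r},\qquad U(r)=\osc_{B_r}u.$$
In Step I, $u$ is harmonic near the closure of the largest ball involved.

\medskip
\noindent\textbf{Step I.} \emph{Consequences of the local estimate.}
If $2B\cap K=\emptyset$, the last term of \eqref{L} vanishes. Multiply by $\lambda^{s-1}$ and integrate over $\lambda>\|du\|_{2,2B}$. This gives
\begin{equation}\label{RH}
\|du\|_{s,B}\le C\|du\|_{2,2B}.
\end{equation}
For $|x|\ge2R_0$ let $B^x=B(x,|x|/8)$. The ball $4B^x$ misses $K$ and lies in $B_{2|x|}$. By \eqref{RH} on $2B^x$ and Lemma \ref{le:osc},
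\begin{equation}\label{remote}
|x|^{-1}\osc_{B^x}u+\|du\|_{s,B^x}\le CE(2|x|).
\end{equation}
Interior elliptic estimates give
\begin{equation}\label{core}
\sup_{B_{2R_0}}|du|\le CE(R_1).
\end{equation}
Join a point of $B_R$ to $o$ by a minimizing geodesic. Apply \eqref{remote} at points of it whose distances to $o$ decrease by the factor $9/10$, and finish with \eqref{core}. For $0<\beta<1$ and $R\ge R_1$ we obtain
\begin{equation}\label{growth}
U(R)\le C_\beta R^{1-\beta}\sup_{R_1\le r\le2R}r^\beta E(r).
\end{equation}

Finally, there are constants $L\ge2$ and $C$ such that, for $r\ge R_1$ and $E(r)>0$,
\begin{equation}\label{alt}
E(Lr)\le L^{-\sigma/2}E(r)\quad\Longrightarrow\quad r^\kappa\le C\Big(\frac{U(Lr)}{E(r)}\Big)^q.
\end{equation}
To see this, apply \eqref{L} to $u-u(o)$ with $2B=B_{Lr}$ and $\lambda=E(r)/2$. By the triangle inequality in $L^2(B_r)$, the left side is at least $v(o,r)$. Under the hypothesis of \eqref{alt} we get
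$$v(o,r)\le CL^{D-\sigma P/2}v(o,r)+C\Big(\frac{U(Lr)}{E(r)}\Big)^q\int_K|R^-|^{q/2},$$
with $C$ independent of $L$. Fix $L$ so large that the first term is absorbed, and use \eqref{kappa}.

\medskip
\noindent\textbf{Step II.} \emph{A harmonic function $u$ on $M$ with $E(r)=O(r^{-\sigma})$ as $r\to\infty$ is constant.}
Fix $\delta>0$ with $(1+\delta)q<\kappa$. Suppose that $E(r)=O(r^{-\beta})$ for some $\beta\in[\sigma,1)$. Then $U(r)=O(r^{1-\beta})$ by \eqref{growth}. If $E(r)\ge r^{-\beta-\delta}$, we have $U(Lr)/E(r)\le Cr^{1+\delta}$. When $r$ is large, the conclusion of \eqref{alt} therefore fails, and so
$$E(Lr)>L^{-\sigma/2}E(r)\ge(Lr)^{-\beta-\delta}.$$
By induction $E(L^jr)\ge L^{-j\sigma/2}E(r)$ for all $j$, which contradicts $E(r)=O(r^{-\sigma})$. Hence $E(r)=O(r^{-\beta-\delta})$. Finitely many such improvements give $E(r)=O(r^{-\beta})$ for some $\beta>1$.

Each annulus $\{2^j\le|x|<2^{j+1}\}$ is covered by a bounded number of balls $B^x$ centered in it. By \eqref{remote}, for large $R$ the set $u(M\setminus B_R)\subset\mathbb R$ has Lebesgue measure at most $CR^{1-\beta}$. Let $\Omega_R$ be the unbounded component of $M\setminus\overline{B_R}$. Its image under $u$ is an interval, so $\osc_{\Omega_R}u\le CR^{1-\beta}$. Since $M$ has one end, $M\setminus\Omega_R$ is compact. The maximum principle gives $\osc_Mu\le CR^{1-\beta}$. Let $R\to\infty$.

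\medskip
\noindent\textbf{Step III.} \emph{There is $C$ such that, for every $u$ harmonic near $\overline{B_R}$,}
\begin{equation}\label{mono}
r^\sigma E(r)\le CR^\sigma E(R),\qquad R_1\le r\le R.
\end{equation}
Suppose not. Then there are radii $t_k$ and functions $u_k$, harmonic near $\overline{B_{t_k}}$, with $u_k(o)=0$ and
$$\max_{R_1\le r\le t_k}r^\sigma E_k(r)=1,\qquad t_k^\sigma E_k(t_k)\to0.$$
Here $E_k$ and $U_k$ refer to $u_k$. Let the maximum be attained at $r_k$. Doubling forces $t_k/r_k\to\infty$. For large $k$ we thus have $E_k(Lr_k)\le L^{-\sigma}E_k(r_k)$, and \eqref{growth} gives $U_k(Lr_k)\le Cr_kE_k(r_k)$. By \eqref{alt}, $r_k^\kappa\le Cr_k^q$. So $(r_k)$ is bounded, and we may assume that it converges.

By \eqref{growth} the $u_k$ are locally uniformly bounded. A subsequence converges in $C^1_{loc}$ to a harmonic function on $M$. This limit satisfies $E(r)\le r^{-\sigma}$ for $r\ge R_1$, with equality at $r=\lim r_k$. That contradicts Step II.

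\medskip
\noindent\textbf{Step IV.} \emph{Estimate \eqref{RH} holds on all balls.}
Let $u$ be harmonic near $\overline{B_R}$, with $R\ge R_1$. Split $B_{R/2}$ into $B_{2R_0}$ and dyadic annuli. By \eqref{remote}, \eqref{core}, \eqref{mono} and \eqref{RD},
\begin{equation}\label{anchored}
\begin{split}
\int_{B_{R/2}}|du|^s&\le C\sum_{j\ge0,\ 2^{-j}R\ge R_1}v(o,2^{-j}R)E(2^{-j}R)^s\\
&\le Cv(o,R)E(R)^s\sum_{j\ge0}2^{-j(D'-\sigma s)}.
\end{split}
\end{equation}
The last series converges by the choice of $\sigma$.

Now let $B$ be any ball, of radius $r$, and let $u$ be harmonic in $2B$. Cover $B$ by a bounded number of balls $B'=B(x,r/100)$ with $x\in B$. We check that $\|du\|_{s,B'}\le C\|du\|_{2,2B}$. If $2B'$ misses $K$, this follows from Step I. If $2B'$ meets $K$ and $r<100R_0$, then $2B$ lies in a fixed compact set, and interior elliptic estimates apply. If $2B'$ meets $K$ and $r\ge100R_0$, then $B'\subset B_{r/4}$ and $\overline{B_{r/2}}\subset2B$, and we use \eqref{anchored} with $R=r/2$.

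Thus \eqref{RH} holds for every ball. Since $\lambda^{-2}(|du|-\lambda)_+^2\le(|du|/\lambda)^s$, it implies \eqref{L} with $V=0$ and with $s$ in place of $P$. Lemma \ref{le:transfer} gives $\|df\|_p\le C\|\Delta^{1/2}f\|_p$ for $f\in W^{1,2}(M)$. We conclude as at the end of the proof of Corollary \ref{cor:Morrey}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CMO}]
If $R^-\equiv0$, use \cite{B}, or Corollary \ref{cor:Morrey} with $V=0$. Assume $R^-\not\equiv0$. As in \cite{CMO}, restrict the norms in \eqref{vol} to a ball on which $R^-$ does not vanish. By \eqref{D} we find that $k(r)=r\,v(o,r)^{-1/p_2}$ satisfies $\int_1^\infty k(r)\frac{dr}r<\infty$. By \eqref{D} again, $k$ is bounded on $[1,\infty)$, which is \eqref{kappa} with $\kappa=p_2$. Hence also $\int_1^\infty k(r)^{p_2'}\frac{dr}r<\infty$, which is \eqref{Vp} for $p=p_2$.

By Theorem \ref{th:main} and interpolation, it remains to check \eqref{Kato}. Let $W=|R^-|\one_{M\setminus K}$. Put $N(r)=\|W^{1/2}v(\cdot,r)^{-1/p_i}\|_{p_i}$, with $i=1$ for $r\le1$ and $i=2$ for $r>1$, and let $J=\int_0^\infty N(r)\,dr$. H\"older's inequality and \eqref{D} give $A_rW\le CN(r)^2$. Integrating $N$ over $(0,r)$ if $r\le1$, and over $(r,2r)$ if $r>1$, we see that $rN(r)\le CJ$. By \eqref{heat},
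$$\Delta^{-1}W\le C\int_0^\infty rA_rW\,dr\le CJ^2.$$
By \eqref{vol} and dominated convergence, $J\to0$ as $K$ exhausts $M$.
\end{proof}

\section{A negative result for manifolds with several ends}

The obstruction below goes back to Carron, Coulhon and Hassell \cite{CCH} and Carron \cite[Theorem C]{C1}. It needs no assumption on the curvature. We prove it in the form used above.

\begin{theorem}\label{th:neg}
Assume \eqref{D}, \eqref{G} and \eqref{kappa}, and let $2<p<\infty$. If $M$ has more than one end and \eqref{Vp} fails, then $\Rz$ is not bounded on $L^p$.
\end{theorem}

\begin{proof}
Put $c_j=(2^{jp}/v(o,2^{j+1}))^{1/(p-1)}$. By assumption $\sum_{j\ge0}c_j=\infty$. For each $k\ge1$ choose $m$ with $\Sigma=c_k+\dots+c_m\ge k$. Let $\chi_k$ be the function of $\rho(o,\cdot)$ that equals $1$ up to radius $2^k$, decreases linearly by $c_j/\Sigma$ on $[2^j,2^{j+1}]$ for $k\le j\le m$, and vanishes afterwards. Then $\|d\chi_k\|_p^p\le\Sigma^{1-p}\to0$.

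Choose a smooth function $\vartheta:M\to[0,1]$ such that $d\vartheta$ has compact support and both $\{\vartheta=0\}$ and $\{\vartheta=1\}$ are unbounded. Suppose that $\mathcal R=\Rz$ is bounded on $L^p$. It is bounded on $L^{p'}$ by \cite{CD}, so $\Pi=\mathcal R\mathcal R^*$ is bounded on $L^p$. The operator $\Pi$ is the orthogonal projection onto the $L^2$ closure of $dC_c^\infty(M)$, and so it fixes $d(\chi_k\vartheta)$. Since $d(\chi_k\vartheta)\to d\vartheta$ in $L^p$, we get $\Pi d\vartheta=d\vartheta$.

Let $g=d^*d\vartheta\in C_c^\infty(M)$. By the spectral theorem, $d(\Delta+\varepsilon)^{-1}g\to\Pi d\vartheta$ in $L^2$ as $\varepsilon\to0$. By \eqref{G} and \eqref{kappa}, $\|e^{-t\Delta}g\|_\infty\le C\min(1,t^{-\kappa/2})$, and each function $e^{-t\Delta}g$ tends to zero at infinity. Hence $(\Delta+\varepsilon)^{-1}g$ converges uniformly to $\psi=\int_0^\infty e^{-t\Delta}g\,dt$, which also tends to zero at infinity. It follows that $d\vartheta=d\psi$. So $\vartheta$ has a limit at infinity, contrary to its choice.
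\end{proof}

\begin{thebibliography}{99}

\bibitem{ACDH} P. Auscher, T. Coulhon, X. T. Duong and S. Hofmann, Riesz transform on manifolds and heat kernel regularity, Ann. Sci. \'Ecole Norm. Sup. 37 (2004).

\bibitem{B} D. Bakry, \'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee, S\'eminaire de Probabilit\'es XXI (1987).

\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux and L. Saloff-Coste, Sobolev inequalities in disguise, Indiana Univ. Math. J. 44 (1995).

\bibitem{CP} L. Caffarelli and I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, Comm. Pure Appl. Math. 51 (1998).

\bibitem{C1} G. Carron, Riesz transform on manifolds with quadratic curvature decay, Rev. Mat. Iberoam. 33 (2017).

\bibitem{C2} G. Carron, Geometric inequalities for manifolds with Ricci curvature in the Kato class, arXiv:1612.03027.

\bibitem{CCH} G. Carron, T. Coulhon and A. Hassell, Riesz transform and $L^p$-cohomology for manifolds with Euclidean ends, Duke Math. J. 133 (2006).

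\bibitem{CDLY} P. Chen, X. T. Duong, J. Li and L. Yan, Riesz transforms on complete Riemannian manifolds for $p>2$, arXiv:2611.35488.

\bibitem{CMO} P. Chen, J. Magniez and E. M. Ouhabaz, Riesz transforms on non-compact manifolds, arXiv:1411.0137.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds, arXiv:2609.23503.

\bibitem{CDS} T. Coulhon, B. Devyver and A. Sikora, Gaussian heat kernel estimates: from functions to forms, arXiv:1606.02423.

\bibitem{CD} T. Coulhon and X. T. Duong, Riesz transforms for $1\le p\le2$, Trans. Amer. Math. Soc. 351 (1999).

\bibitem{Da} E. B. Davies, Non-Gaussian aspects of heat kernel behaviour, J. London Math. Soc. 55 (1997).

\bibitem{D} B. Devyver, A Gaussian estimate for the heat kernel on differential forms and application to the Riesz transform, Math. Ann. 358 (2014).

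\bibitem{D2} B. Devyver, Heat kernel and Riesz transform of Schr\"odinger operators, Ann. Inst. Fourier 69 (2019).

\bibitem{F} C. Fefferman, The uncertainty principle, Bull. Amer. Math. Soc. 9 (1983).

\bibitem{G} A. Grigor'yan, Heat kernel upper bounds on a complete non-compact manifold, Rev. Mat. Iberoam. 10 (1994).

\bibitem{H} D. He, Riesz transform on complete Riemannian manifolds via harmonic annihilation, arXiv:2612.03371.

\bibitem{HW} L. I. Hedberg and T. H. Wolff, Thin sets in nonlinear potential theory, Ann. Inst. Fourier 33 (1983).

\bibitem{J} R. Jiang, Riesz transform via heat kernel and harmonic functions on non-compact manifolds, arXiv:1710.00518.

\bibitem{KS} D. Kinderlehrer and G. Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.

\bibitem{KK} M. V. Korobkov and J. Kristensen, The trace theorem, the Luzin $N$- and Morse--Sard properties for the sharp case of Sobolev--Lorentz mappings, J. Geom. Anal. 28 (2018).

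\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem{MW} B. Muckenhoupt and R. Wheeden, Weighted norm inequalities for fractional integrals, Trans. Amer. Math. Soc. 192 (1974).

\bibitem{S} Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators, Ann. Inst. Fourier 55 (2005).

\end{thebibliography}

\end{document}
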